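# Reflection as a conveyor belt: deterministic one-sided delivery of atoms to a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tweezer that approaches a reflecting surface breaks into interference fringes, which strand the atom on its way in. Weakening the fringes with Laguerre-Gauss superpositions raised the simulated probability of reaching the nearest fringe to 0.55. Here we move the fringes instead. We give a closed-form solution of Maxwell's equations, incident from one side within numerical aperture 0.7, whose reflection forms a three-dimensional trap at every height down to the first antinode. For reflection coefficient $r=-0.8$, the escape barrier is at least 39% of the central light shift along the whole path. In the one-dimensional transport model of the earlier work, we prove that slow delivery succeeds with probability above 0.90 at 100 μK and above $1-3\times10^{-6}$ at 20 μK. In three dimensions the loss falls exponentially with trap depth. The cost is extra optical power near the surface.

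---

Interfaces between single atoms and nanophotonic structures require atoms to be placed a fraction of a wavelength from a dielectric [1]. The usual site is $z_1$, the first antinode formed by a tweezer and its reflection. The difficulty is that the outer antinodes are pinned to the surface and capture the atom first.

Several methods avoid this problem. An atom can be moved sideways onto a narrow device. This has given 94% loading of $z_1$ in one experiment [2], up to 29% in another geometry [3], and nearly 100% in simulations at 20 μK [4], but it requires an edge. A conventional conveyor belt [5] can be formed through a transparent chip [6], but it requires a second beam from behind.

For a one-sided approach along the surface normal, the best result known to us is that of Béguin *et al.* [7]. Their superposition $E_\Sigma$ of radial Laguerre-Gauss modes $p=0,2,4$ shortens the focus and weakens the fringes. For a 1 mK trap, 100 μK atoms and $r=-0.8$, their simulations give a delivery probability of 0.55 in one dimension and 0.45 in three. A Gaussian tweezer gives 0.03 in one dimension.

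In this article we reshape the incident beam during the approach, so that a single fringe carries the atom to $z_1$. Two ingredients are known. A beam focused on a point and on its mirror image forms a counterpropagating focus with one objective [8,9], and superposed Bessel beams form optical conveyors [10]. Our contribution is to continue such a trap through the last few wavelengths, where the two foci merge, and to prove that it retains the atom. All results are analytic, and the proofs are in the Supplemental Materials.

## I. Moving a reflection fringe with a single beam

We begin with an informal on-axis picture. Let the surface be at $z=0$, with $r<0$, and let the incident field be the complex conjugate of $e^{i\kappa_0z}f(z)$. For a real angular spectrum, the antinodes lie near

$$\kappa_0z+\arg f(z)=\pi/2 \pmod \pi .$$

To place an antinode at height $d$, set $D=\kappa_0d$ and take

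$$f(z)=\sin D+i\,(z/d)\cos D .$$

Then $|f(d)|=1$ and $\arg f(d)=\pi/2-D$, so the condition holds at $z=d$ for every $d$.

As $d$ decreases, $f(0)$ changes sign whenever $D$ passes a multiple of $\pi$. Each such phase slip removes one fringe between the atom and the surface. It occurs at the surface, while the atom remains on a bright fringe.

The slope of $f$ also distorts the transverse profile and could open a sideways leak. Excluding this requires the full field.

## II. Vector theory of the reflected conveyor

As in the transport model of Ref. [7], we take a planar surface with a real, angle-independent reflection coefficient, and a potential proportional to $-|\mathbf E|^2$. With $k=2\pi/\lambda$, we use axial and transverse wave numbers

$$\kappa=\kappa_0(1+\xi),\qquad q=\sqrt{k^2-\kappa^2},\qquad \kappa_0=\tfrac34k,\qquad |\xi|\le\eta=\tfrac1{21}.$$

These fill an annulus with $0.618<q/k<0.700$. Let $\langle\cdot\rangle$ be the uniform average over $\xi$, and let $\mathbf e_\pm=(\hat x\pm i\hat y)/\sqrt2$. The total field for $z\ge0$ is

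$$\mathbf E=E_0\Big\langle A(\xi)\,\big(e^{-i\kappa z}+re^{i\kappa z}\big)\big[J_0(q\rho)\,\mathbf e_++J_2(q\rho)e^{2i\varphi}\,\mathbf e_-\big]\Big\rangle . \tag{1}$$

Each term is divergence-free and solves the Helmholtz equation, so Eq. (1) is an exact Maxwell field. It consists only of $s$-polarized plane waves. In the pupil, it is azimuthally polarized with a unit vortex phase. An equal incoherent mixture with its mirror image has the same intensity pattern and no vector light shift.

The radial pupil profile is

$$A(\xi)=\frac{\sin D\,\cos\xi D}{N_+}+\frac{\cos D\,\sin\xi D}{N_-},\qquad N_\pm=\frac{1\pm j_0(2\eta D)}2, \tag{2}$$

where $j_n$ are the spherical Bessel functions. It is real and does not depend on $r$.

Far from the surface, $A\simeq2\sin\kappa d$, which is the twin focus of Refs. [8,9]. Close to the surface, it reproduces the linear envelope of Sec. I. At $d=\lambda/3$, it is a positive annular pupil focused on the surface, and the trap is its first antinode $z_1$.

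Define $q_0=\sqrt7k/4$ and

$$I=\frac{|\mathbf E|^2}{(1+|r|)^2|E_0|^2},$$

which equals 1 on the axis at $z=d$.

**Result 1.** *Let $-1\le r\le-0.3$ and $d\ge\lambda/3$. Consider the cylinder $|z-d|\le\lambda/3$, $\rho\le2/q_0\simeq0.48\lambda$.*

*(a) On the axis of the cylinder, $I$ attains its maximum $I_*\ge1$ at a single point. This point depends smoothly on $d$ and is a nondegenerate local maximum in three dimensions.*

*(b) On the entire boundary of the cylinder, $I\le0.79\,I_*$. If $|r|\ge0.8$, then $I\le0.61\,I_*$.*

The trap therefore never opens or disappears on its way to $z_1$. The range of $r$ includes both values considered in Ref. [7].

### A. Trap frequencies, dimensions and power

Far from the surface, up to corrections of order $\eta^2$,

$$I=\big[J_0^2(q_0\rho)+J_2^2(q_0\rho)\big]\big[\cos^2s+\varepsilon\sin^2s\big],\qquad s=\kappa_0(z-d),\qquad \varepsilon=\Big(\frac{1-|r|}{1+|r|}\Big)^2 .$$

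For Cs with $\lambda=1$ μm, $r=-0.8$ and a 1 mK light shift, the transverse and axial frequencies are about 165 and 264 kHz. The product of the three half-maximum widths is about 0.10 μm³. Ref. [7] obtains 124 kHz, 33 kHz and 1.7 μm³ at the same aperture. Their trap is an isolated focus in free space, whereas ours is one fringe of a lattice and needs the surface.

By Parseval's relation for Hankel transforms, the incident power is $(14/\pi)\lambda^2\langle A^2\rangle$ times the intensity corresponding to $E_0$, with

$$\langle A^2\rangle=\frac{\sin^2D}{N_+}+\frac{\cos^2D}{N_-}.$$

Compare this, for $r=-0.8$, with a free Gaussian tweezer of waist $\lambda$ and the same light shift. The power ratio tends to 1.75 far from the surface. It peaks near $d=0.6\lambda$, and Eq. (S3) bounds it by 141. This peak is the main cost of the method.

### B. Other apertures and heights

If power is unrestricted, a continuous trap exists for every aperture, every $r\ne0$ and every $d>0$, including $d=\lambda/10$. Take any annulus inside the aperture, and choose a complex $A$ such that

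$$\langle A\,\xi^je^{-i\kappa d}\rangle=r\,\langle A\,\xi^je^{i\kappa d}\rangle=\delta_{j0},\qquad j=0,1,2. \tag{3}$$

The six functions $\xi^je^{\pm i\kappa d}$ are linearly independent for $d>0$. Their Gram matrix is therefore invertible, and Eq. (3) has a solution that is smooth in $d$.

The on-axis field is then $E_0[2\cos s+O(s^3)]$. At the trap, the Helmholtz equation gives $\nabla_\perp^2E=-(k^2-\kappa_0^2)E$ for the $\mathbf e_+$ component, while the $\mathbf e_-$ component is $O(\rho^2)$. Hence $z=d$ is a nondegenerate maximum whose curvatures do not depend on $d$. For this family we claim no numerical bound on the barrier or the power.

## III. Atom transport to the surface

We first use the classical one-dimensional model of Ref. [7], with $r=-0.8$. The atom starts far from the surface in the paraxial $E_\Sigma$ tweezer, with $w_0=\lambda$ and depth $U_0$. Its state is the Boltzmann distribution at temperature $T$ on the bound orbits of the central lobe. The protocol has three steps.

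1. Deepen the tweezer to $U_*=(1+|r|)^2U_0=3.24\,U_0$. This is the antinode light shift of a reflected beam of depth $U_0$.
2. Cross-fade linearly to the beam of Eqs. (1) and (2), centered at the same point and also of peak light shift $U_*$. The two beams are mutually incoherent.
3. Lower $d$ to $\lambda/3$, holding the light shift at the trap center equal to $U_*$.

**Result 2.** *Let $\theta=k_BT/U_0$. In the limit of slow motion and large starting height, the probability $P$ of ending in $z_1$ satisfies*

$$\frac{1-P}{P}\le\frac{e^{-0.264/\theta}/0.728+e^{-0.64/\theta}/0.3}{1-e^{-0.285/\theta}} . \tag{4}$$

For $U_0/k_B=1$ mK, this gives:

| Initial temperature | Ref. [7], simulated | This work, lower bound |
|---|---|---|
| 100 μK | 0.55 | 0.90 |
| 50 μK | not reported | 0.993 |
| 20 μK | not reported | $1-3\times10^{-6}$ |

The bound includes loading the correct fringe, and it uses neither cooling nor feedback. The initial state and the surface are those of Ref. [7]. The resources differ: that work moves a beam of fixed power in 50 ms, whereas we vary the power and take the slow limit.

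In three dimensions, Result 1 gives this protocol a barrier of at least 1.26 mK throughout step 3. The dynamics obeys the following bound.

**Result 3.** *Use the beams of Result 1, or those of Eq. (3) down to any final height. Load them by cross-fading from any tweezer with a nondegenerate maximum at the same point. Let $U$ set the overall scale of the potential. There is a $\gamma>0$, depending only on the beam shapes and the path, such that slow enough transport delivers every atom whose initial energy is less than $\gamma U$ above the trap bottom. For a thermal atom, the loss is $O(e^{-\gamma'U/k_BT})$ for every $\gamma'<\gamma$.*

We have not evaluated $\gamma$. The numerical probabilities above therefore hold only in one dimension and for $r=-0.8$.

## IV. Conclusion and Outlook

A single shaped beam can carry an atom along the normal of a reflecting surface into its first antinode. No edge or rear access is needed, and the probability tends to one as the trap is deepened. For the initial conditions of Ref. [7], the one-dimensional loss falls from 0.45 to below 0.10.

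Our model omits surface forces, gravity and photon scattering. It also assumes that the surface is flat over the beam footprint, whose radius is about $d$ at large heights. It thus describes extended chips and membranes rather than isolated nanobeams.

The peak power scales as $\eta^{-3}$, so a wider annulus would reduce it considerably. Determining the widest admissible annulus and the three-dimensional loss at finite speed are natural next steps.

---

# Supplemental Materials

## S1. Field expression and its linearization

Put $v=q_0\rho$. The cylinder of Result 1 is $|s|\le\pi/2$, $v\le2$, and $D\ge\pi/2$. We have $\varepsilon\le0.29$ for $|r|\ge0.3$, and $\varepsilon\le1/81$ for $|r|\ge0.8$. Define

$$Q=\frac q{q_0}=\sqrt{\frac{16-9(1+\xi)^2}{7}},\qquad B_\xi=\big(J_0(Qv),\,J_2(Qv)\big),$$

$$p(\xi)=-ie^{i(1+\xi)D}A(\xi),\qquad G=e^{is}\big\langle p\,e^{i\xi s}B_\xi\big\rangle .$$

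Because $A$ is real, the two components of Eq. (1) equal those of $E_0(\bar G+|r|G)$ up to phases. Hence

$$I=\|G\|^2\equiv|\mathrm{Re}\,G|^2+\varepsilon\,|\mathrm{Im}\,G|^2\le|G|^2 . \tag{S1}$$

We write $(\cdot,\cdot)$ for the associated real bilinear form.

**Low moments.** Since $N_+=\langle\cos^2\xi D\rangle$ and $N_-=\langle\sin^2\xi D\rangle$, we have $\langle p\rangle=1$. With $y=2\eta D$ and $K=\eta j_1(y)/2$,

$$\mu\equiv i\langle p\,\xi\rangle=Ke^{iD}\Big(\frac{\cos D}{N_-}+\frac{i\sin D}{N_+}\Big),\qquad \mathrm{Im}\,\mu=\frac{\sin2D}2\Big(\frac K{N_-}+\frac K{N_+}\Big).$$

The function $y-3\sin y/(2+\cos y)$ has derivative $[(1-\cos y)/(2+\cos y)]^2\ge0$, so $3j_0\le2+\cos y$. Together with $yj_1=j_0-\cos y$, this gives $|yj_1|\le2(1-j_0)$, that is, $|K|/N_-\le1/D$.

The extrema $|j_1|\le0.437$ and $j_0\ge-0.2173$ give $|K|/N_+\le0.027$. For $D\le\pi$ we have $0<K/N_+<0.003$. We also use $|\cos D|/D\le0.3366$ for $D\ge\pi/2$, and $|j_0(2D)|\le0.1284$ for $D\ge\pi$. Therefore

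$$|\mu|\le\ell\equiv0.338,\qquad -0.22\le\mathrm{Im}\,\mu\le0.142 . \tag{S2}$$

**Higher moments.** For $y\le1$ we have $N_-\ge0.95\,\eta^2D^2/3$, and for $y\ge1$ we have $N_-\ge0.079$. So

$$\frac{\eta|\cos D|}{\sqrt{N_-}}\le0.599,\qquad N_+\ge0.391 . \tag{S3}$$

The even and odd parts of $p$ obey

$$|p_e|\le\frac{|\sin D|\cos^2\xi D}{N_+}+\frac{|\cos D|\sin^2\xi D}{N_-},\qquad |p_o|\le|\sin\xi D\cos\xi D|\Big(\frac1{N_+}+\frac{|\cos D|}{N_-}\Big).$$

The Cauchy-Schwarz inequality with $\langle\xi^6\rangle=\eta^6/7$ then gives

$$\langle|p_e|\rangle\le\sqrt2,\qquad \langle|p_o||\xi|^3\rangle\le\frac{\eta^3}{\sqrt7}\Big(\frac1{\sqrt{N_+}}+\frac{|\cos D|}{\sqrt{N_-}}\Big)\le0.26\,\eta^2 . \tag{S4}$$

**Linearization.** Let $\psi(\xi)=e^{i\xi s}B_\xi$, and let $M_n$ bound $|\partial_\xi^n\psi|$. Split the Taylor remainder of $\psi$ into even and odd parts. By Eq. (S4),

$$|\langle p\psi\rangle-\psi(0)+i\mu\psi'(0)|\le\eta^2\big(M_2/\sqrt2+0.26\,M_3/6\big).$$

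Up to sign, the components of $\psi$ are two Fourier coefficients in $\chi$ of $e^{i\Theta}$, where $\Theta=\xi s+Qv\cos\chi$. By Bessel's inequality, $|\partial_\xi^n\psi|$ is at most the root mean square over $\chi$ of $|\partial_\xi^ne^{i\Theta}|$.

The derivatives of $Q$ are largest in magnitude at $\xi=\eta$. There $2|Q'|\le2.881$, $2|Q''|\le7.19$ and $2|Q'''|\le33.2$, so $|\Theta'|\le4.452$. Averaging $\Theta'^4+\Theta''^2$ gives

$$M_2^2\le(\pi/2)^4+3(\pi/2)^2(2.881)^2+\tfrac38(2.881)^4+\tfrac12(7.19)^2<11^2 .$$

A pointwise estimate gives

$$M_3^2\le(33.2+4.452^3)^2+(3\cdot4.452\cdot7.19)^2<155^2 .$$

Throughout the cylinder, therefore,

$$\big|G-e^{is}\big[(1+\mu s)B-i\mu B'\big]\big|\le0.033, \tag{S5}$$

where $B=(J_0,J_2)$ and $B'=\partial_\xi B_\xi|_{\xi=0}=\tau v\,(J_1,-J_2')$, with $\tau=9/7$ and argument $v$.

**On the axis.** Here $G=(g,0)$, with $g=e^{is}F(s)$ and $F=\langle pe^{i\xi s}\rangle$. We have $F(0)=1$ and $F'(0)=\mu$. Equation (S4) gives

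$$|F''|\le\eta^2(\sqrt2+0.26\,\pi/2)\le0.0042 .$$

Integrating, and using $(\mathrm{Im}\,\bar FF')'=\mathrm{Im}\,\bar FF''$, we obtain

$$\begin{gathered}|F-1-\mu s|\le0.0021s^2\le0.0052,\qquad |F-1|\le0.5362,\qquad |F|^2\le2.36,\\ |F'|\le0.345,\qquad -0.231\le\mathrm{Im}\,\bar FF'\le0.153 .\end{gathered} \tag{S6}$$

## S2. The barrier: Result 1(b)

On $0\le v\le2$ we have $0\le J_2'\le J_1/2$ and $J_2\le2J_0$, so $B\cdot B'\ge0$. Expand the squared norm of the linearized field in Eq. (S5), and apply Cauchy-Schwarz to the cross term. This gives

$$\sqrt I\le|cB+\ell B'|+0.033\qquad\text{for any }c\ge\|e^{is}(1+\mu s)\| . \tag{S7}$$

**Side wall.** At $v=2$, $B=(0.2239,\,0.3528)$ and $B'=(1.4830,\,-0.5757)$, so $|B+\ell B'|\le0.743$. By Eq. (S6), we may take $c=\sqrt{I_*}+0.0052\ge1$. Then

$$\sqrt I\le0.743\,c+0.033\le0.78\sqrt{I_*}.$$

**End caps.** At $s=\pm\pi/2$, put $\nu=s\,\mathrm{Re}\,\mu$. Then

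$$\|e^{is}(1+\mu s)\|^2\le(\ell\pi/2)^2-\nu^2+\varepsilon(1+\nu)^2\le(\ell\pi/2)^2+\frac\varepsilon{1-\varepsilon}.$$

We may therefore take $c=0.831$ in general, and $c=0.543$ for $|r|\ge0.8$.

The function $c\mapsto|cB+\ell B'|$ is convex, and we bound it at two points.

- At $c=0$ it is at most 0.538, its value at $v=2$ rounded up. This holds because $(vJ_1)'=vJ_0$ and $(vJ_2')'=(4/v-v)J_2$ are nonnegative.
- At $c_0=2\tau\ell\simeq0.8691$, the vector equals $c_0\,(J_0+vJ_1/2,\ vJ_3/2)$. With $t=v^2/4\le1$, the power series give $0<J_0+vJ_1/2\le1-t^2/6$ and $0\le vJ_3/2\le t^2/6$. Its length is thus at most $c_0$.

Interpolation gives the bounds 0.855 and 0.745. By Eq. (S7), $I\le0.79$ on the caps in general, and $I\le0.61$ for $|r|\ge0.8$. Since $I_*\ge1$, part (b) follows.

## S3. The axial maximum: Result 1(a)

Write $w=F'/F=\alpha+ib$, $\beta=1+b$ and $\Phi=s+\arg F$. By Eq. (S6), $|w|<0.75$, so $\Phi'=\beta>0$. On the axis,

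$$I=|F|^2h,\qquad h=\cos^2\Phi+\varepsilon\sin^2\Phi .$$

Call the part of the segment with $|\Phi|\le\pi/2$ the central fringe. Outside it, $-0.5362\le\mathrm{Re}\,g\le0$, so

$$I=(1-\varepsilon)(\mathrm{Re}\,g)^2+\varepsilon|F|^2<0.9 .$$

At the caps, $I\le0.79$. The maximum $I_*\ge1$ is therefore an interior critical point in the central fringe.

**Location of critical points.** Consider any critical point in the central fringe with $I>0$. It satisfies

$$\alpha h=\beta(1-\varepsilon)\sin\Phi\cos\Phi ,$$

so $\alpha s\ge0$. Taylor expansion of $F(0)$ about $s$ gives $|F-sF'|\ge0.9948$. Also,

$$|F-sF'|^2=|F|^2(1-2\alpha s)+s^2|F'|^2\le|F|^2+0.294 .$$

Hence $|F|^2\ge0.695$. By Eq. (S6), $|w|^2\le0.172$ and $-0.34\le b\le0.23$. The ratio $u=\alpha/\beta$ then obeys

$$u^2\le\frac{|w|^2}{1-|w|^2}\le0.21 .$$

Squaring the critical-point condition gives

$$(1-h)(h-\varepsilon)=u^2h^2 . \tag{S8}$$

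The concave function $(1-h)(h-0.29)-0.21h^2$ is positive at $h=0.33$ and at $h=0.74$. So either $h<0.33$, in which case $I<0.78$, or $h>0.74$.

**Curvatures when $h>0.74$.** At a critical point $(g,g')=0$, which means $(g,ig)=-uI$. Since $g''=(-1+2iw+F''/F)\,g$,

$$\Lambda\equiv-\frac{(g,g'')}I=1+2b+\frac{2\alpha^2}\beta+\delta,\qquad|\delta|\le\Big|\frac{F''}F\Big|\sqrt{1+u^2}\le0.006 .$$

The Gram identity $\|g\|^2\|g'\|^2-(g,g')^2=\varepsilon\beta^2|F|^4$ gives

$$\frac{I''}{2I}=\frac{\varepsilon\beta^2}{h^2}-\Lambda\le0.53\beta^2-2\beta+1.006<0\qquad(0.66\le\beta\le1.23).$$

The second component of $G$ is $O(v^2)$. The Helmholtz equation for the first component therefore gives, on the axis,

$$\nabla_v^2I=-2\tau I\,(16/9-\Lambda).$$

This is negative, because

$$\Lambda\le1.006+2\,\frac{b+|w|^2}{1+b}\le1.67 .$$

By axial symmetry, the point is a nondegenerate maximum in three dimensions.

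**Uniqueness.** The set $h>0.74$ in the central fringe is an interval. All critical points in it are nondegenerate maxima, so there is at most one. The implicit function theorem then gives smooth dependence on $d$. This proves part (a).

## S4. Delivery in one dimension: Result 2

Here $\varepsilon=1/81$. For a potential $-UW(s)$ with peak value $W=1$, an orbit that turns at the level $W_t$ encloses phase-space area $2\sqrt{2MU}\,S/\kappa_0$, where $M$ is the atomic mass and

$$S=\int\sqrt{W-W_t}\,ds .$$

We show that a closed orbit with $S=1.08$ persists, away from all separatrices, during steps 2 and 3.

**Step 3.** At the caps, Eqs. (S2) and (S6) give

$$\sqrt I\le\big[(0.22\,\pi/2)^2+2.35/81\big]^{1/2}+0.0052<0.4 .$$

At $|\Phi|=\pi/2$ we have $I<0.03$. For $\varepsilon=1/81$, Eq. (S8) has no solution with $0.06\le h\le0.74$. A critical point with $I\ge0.16$ has $h>0.06$, so it must be the maximum found in Sec. S3. The part of the central fringe with $I>0.16$ is therefore a single well.

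We have $\mathrm{Re}\,g\le\cos s+\ell|s|+0.0052\le1.063$, so $\sqrt{I_*}\le1.077$. Concavity of $\sqrt{Y^2-0.16}$ on $0.4\le Y\le1.077$ gives

$$\sqrt{I-0.16}\ge1.477\,(\sqrt I-0.4).$$

Wherever $\mathrm{Re}\,g>0.4$, the point lies in the well. For $W=I/I_*$, the orbit that turns at $I=0.16$ therefore has

$$\begin{aligned}S&\ge\frac{1.477}{1.077}\int_{-1}^1(\mathrm{Re}\,g-0.4)\,ds\\&\ge1.371\,\big[2\sin1-2(0.142)(\sin1-\cos1)-0.0014-0.8\big]>1.09 .\end{aligned}$$

**Step 2.** Summing the modes $p=0,2,4$ on the axis gives the loading profile

$$I_\Sigma=\frac{(1-3t)^2(1-t/3)^2}{(1+t)^5},\qquad t=\Big(\frac{s}{\kappa_0z_R}\Big)^2,\qquad \kappa_0z_R=\frac{3\pi^2}2 .$$

On the central lobe $t<1/3$, the function $I_\Sigma$ is convex in $t$, while $\ln I_\Sigma$ is concave. Both have slope $-35/3$ at $t=0$.

For $|s|\le1.9$ we have $I_\Sigma>0.82$, and hence $-dI_\Sigma/d(s^2)\ge0.043$. An orbit of $I_\Sigma$ that turns at $s=L\le1.9$ thus has $S\ge0.3257L^2$.

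As $D\to\infty$, $p-[1-e^{2i(1+\xi)D}]\to0$. The conveyor profile therefore converges, with its derivatives, to

$$I_\infty=j_0^2(\eta s)\,[\varepsilon+(1-\varepsilon)\cos^2s].$$

The reflection of the loading beam vanishes in the same limit. The profile $I_\infty$ decreases on $(0,\pi/2]$, and its orbit that turns at $\pi/2$ has

$$S\ge2j_0(\eta\pi/2)\sqrt{1-\varepsilon}>1.985 .$$

During the cross-fade, $W=(1-\sigma)I_\Sigma+\sigma I_\infty$ with $0\le\sigma\le1$. This function decreases on $(0,\pi/2]$. There are two cases.

- For $\sigma\ge1/6$, Minkowski's inequality shows that the orbit turning at $\pi/2$ has $S^2\ge0.645(1-\sigma)+3.94\,\sigma>1.09^2$.
- For $\sigma\le1/6$, $W$ also decreases on $[\pi/2,1.9]$, since there $-I_\Sigma'\ge0.135$ and $I_\infty'\le0.612$. The area of the orbit turning at 1.9 is concave in $\sigma$. It exceeds 1.17 at $\sigma=0$. It exceeds 1.09 at $\sigma=1/6$, where this orbit encloses the one turning at $\pi/2$. So it exceeds 1.09 throughout.

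The orbit with $S=1.08$ thus lies strictly inside a single well at all times. This remains true for all sufficiently large finite starting heights.

**Adiabatic following.** We use the classical adiabatic theorem [11]. Suppose a Hamiltonian with one degree of freedom is varied smoothly over a time $t_f$, and the orbits concerned are closed with frequency bounded away from zero. Then their enclosed area changes by $O(1/t_f)$, uniformly in the initial phase.

Apply this to the orbit just constructed. The flow is a homeomorphism of the phase plane, so points inside the transported curve stay inside it. Every atom initially inside that orbit therefore ends in $z_1$. Step 1 conserves area, so at the initial depth $U_0$ the orbit has

$$S=1.08\sqrt{3.24}=1.944 .$$

**Thermal weight.** Put $x=\sqrt{35t/3}=0.2307|s|$. The convexity properties above, with $\cosh x\le e^{x^2/2}$, give

$$\tanh^2x\le1-e^{-x^2}\le1-I_\Sigma\le x^2$$

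on the central lobe.

Label orbits by $X=2(0.2307)S/\pi$, and let $\mathcal E(X)$ be the energy above the bottom in units of $U_0$. The comparison potentials $x^2$ and $\tanh^2x$ have $X=\mathcal E$ and $X=2(1-\sqrt{1-\mathcal E})$, respectively. Consequently $X\le2$ and

$$X-X^2/4\le\mathcal E(X)\le X .$$

The Boltzmann measure is proportional to $e^{-\mathcal E/\theta}dX$, and all atoms with $X\le0.285$ are delivered. Their weight is at least $\theta(1-e^{-0.285/\theta})$.

For the remaining atoms, bound $X-X^2/4$ below by two chords. On $[0.285,0.8]$, the chord starts above 0.264 and has slope above 0.728. On $[0.8,2]$, it starts at 0.64 and has slope 0.3. Their weight is therefore at most

$$\theta\big(e^{-0.264/\theta}/0.728+e^{-0.64/\theta}/0.3\big).$$

The ratio of the two weights gives Eq. (4). At $\theta=0.1$, the ratio is below 0.110, so $P>0.90$.

## S5. Delivery in three dimensions: Result 3

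Let $\sigma\in[0,1]$ now parametrize the whole protocol, with potential $-UW(\mathbf r,\sigma)$. Convex combinations of negative-definite Hessians are negative definite. Together with Result 1(a) or Sec. II B, this gives a continuous, piecewise smooth curve $\mathbf r_*(\sigma)$ of nondegenerate maxima.

Traverse this curve monotonically in time $t_f$, with $\dot\sigma=0$ at the ends of each stage. Define

$$\Psi(\mathbf y,\sigma)=W(\mathbf r_*,\sigma)-W(\mathbf r_*+\mathbf y,\sigma).$$

Both $\Psi$ and $\nabla\Psi$ vanish at $\mathbf y=0$ for every $\sigma$. By compactness, there are constants $m,y_0,C>0$ such that

$$\Psi\ge m|\mathbf y|^2,\qquad|\partial_\sigma\Psi|\le C\Psi\qquad(|\mathbf y|\le y_0).$$

While $|\mathbf y|\le y_0$, the co-moving energy $H=M|\dot{\mathbf y}|^2/2+U\Psi$ obeys

$$\dot H=-M\ddot{\mathbf r}_*\cdot\dot{\mathbf y}+U\dot\sigma\,\partial_\sigma\Psi\le\sqrt{2MH}\,|\ddot{\mathbf r}_*|+C\dot\sigma H .$$

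Grönwall's inequality gives

$$\sqrt{H(t)}\le e^{C/2}\Big(\sqrt{H(0)}+\sqrt{M/2}\int_0^{t_f}|\ddot{\mathbf r}_*|\,dt\Big),$$

and the integral is $O(1/t_f)$.

Take $\gamma=e^{-C}my_0^2/4$. If the atom starts near the trap bottom with $H(0)\le\gamma U$ and $t_f$ is large enough, then $H<mUy_0^2$ throughout. The atom never reaches $|\mathbf y|=y_0$, and it ends bound in the final well.

Finally, the Boltzmann fraction of the loading well with energy above $\gamma U$ is at most $e^{-\gamma U/k_BT}$ times a constant and a fixed power of $U/k_BT$. This proves Result 3.
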